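\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathscr{S}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkr}{\mathfrak{R}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\coadj}{\mathrm{coadj}}
\newcommand{\coaux}{\mathrm{coaux}}

\begin{document}
\title{A change of coordinates for the superclasses and supercharacters of normal pattern subgroups}
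\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_\cP$ be a normal pattern subgroup of the unitriangular group $U_n$ over $\FF_q$. Marberg indexed the superclasses and supercharacters of $U_\cP$ by labeled set partitions with auxiliary entries, and showed that the supercharacters also correspond to certain labeled subposets of $\cP$. We give a short, self-contained proof of these results. The matrices supported on $\cP$ fall naturally into affine cells, and we show that one triangular change of coordinates carries the cells onto the two-sided orbits of $U_\cP$. The same argument handles superclasses and supercharacters, produces Marberg's representatives exactly, and does not assume the classification for $U_n$.
\end{abstract}

\section{Introduction}

The irreducible characters of the group $U_n$ of upper unitriangular matrices over a finite field $\FF_q$ are notoriously hard to classify. Andr\'e \cite{An} and Yan \cite{Yan} found a tractable substitute, in which characters and classes are both indexed by $\FF_q$-labeled set partitions. Diaconis and Isaacs \cite{DI} extended their construction to all groups of the form $1+\fkn$ with $\fkn$ a finite nilpotent $\FF_q$-algebra. In this theory the \emph{superclasses} and \emph{supercharacters} come from the two-sided orbits of the group on $\fkn$ and on its dual.

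These orbits have been listed for a few families of pattern groups $U_\cP\subset U_n$. Thiem and Venkateswaran \cite{TV} treat groups lying between $U_{n-1}$ and $U_n$, and Guo and Dipper \cite{GD} treat the supercharacters of groups obtained by deleting whole rows or whole columns. For every normal pattern subgroup $U_\cP\vartriangleleft U_n$, Marberg \cite[Theorems 4.1 and 5.1]{Mar} constructed explicit bijections
\begin{equation}\label{intro1}
\left\{\begin{array}{c}\text{Superclasses (respectively,}\\ \text{supercharacters) of $U_\cP$}\end{array}\right\}
\ \leftrightarrow\
\left\{\begin{array}{c}\text{Labeled set partitions $\lambda$, with entries in}\\ \text{the auxiliary positions determined by $\lambda$}\end{array}\right\}
\end{equation}
and computed the class sizes, degrees and norms. He then obtained in \cite[Theorem 6.1]{Mar} a bijection
\begin{equation}\label{intro2}
\bigl\{\text{Supercharacters of $U_\cP$}\bigr\}
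\ \leftrightarrow\
\bigl\{\text{$\cP$-representative $\FF_q$-labeled posets}\bigr\}.
\end{equation}
The only earlier proof that we know of is the original one. It starts from the Andr\'e--Yan classification, describes the one-sided $U_\cP$-orbits inside each $U_n$-orbit, and uses a further lemma on specially chosen group elements to show that the proposed representatives are inequivalent. The whole sequence is then adapted to the dual space.

This note proves all three theorems without any of those steps. The right side of (\ref{intro1}) visibly indexes a partition of the matrices supported on $\cP$ into affine \emph{cells}. We write down a map
\[
\Phi(\lambda+Z)=\lambda+Z+Z_\rL\,\lambda^+Z_\rR
\]
on all of these matrices and make three observations. The map $\Phi$ is triangular, so it is a bijection. It sends each cell into a single orbit. That orbit has the same size as the cell. Hence the images of the cells are exactly the orbits, and there is never a need to compare two representatives. The rule that assigns a matrix to its cell also gives (\ref{intro2}).

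Several ingredients are borrowed. The quadratic term in $\Phi$ is the one in Marberg's product $*_\lambda$, and the use of normality to compare orbit sizes is also his. Our rule for selecting pivots extends the greedy algorithm of \cite[Section 6]{Mar}. The orbit count in Lemma \ref{size} is a form of \cite[Lemma 3.1]{DI}. When $U_\cP=U_n$, inverting $\Phi$ is essentially the Gaussian elimination that Solomon \cite{Sol} and Haglund \cite[Theorem 1]{Hag} use to count matrices by rook placements. Our contribution is to define $\Phi$ on the whole space in a way adapted to $\cP$, so that triangularity does the work. We prove everything that we use.

Section \ref{prelim} fixes notation and puts the two actions in a common form. Section \ref{cells} contains the main argument. Sections \ref{classes} and \ref{characters} read off the bijections (\ref{intro1}), and Section \ref{posets} derives (\ref{intro2}).

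\section{Preliminaries}\label{prelim}

\subsection{Posets and Normal Pattern Groups}

All matrices are $n\times n$ over $\FF_q$, and $e_{ij}$ denotes a matrix unit. The support $\supp(M)$ of a matrix $M$ is the set of positions of its nonzero entries. For a set of positions $S$, let $\fkn_S$ be the space of matrices with support in $S$, and let $S^t=\{(j,i):(i,j)\in S\}$.

Put $[[n]]=\{(i,j):1\le i<j\le n\}$. A \emph{poset} is a transitive relation $\cP\subset[[n]]$, and its \emph{pattern group} is $U_\cP=1+\fkn_\cP$. We write $\cP\vartriangleleft[[n]]$ if
\begin{equation}\label{normal}
(j,k)\in\cP\quad\text{and}\quad 1\le i\le j<k\le l\le n\qquad\text{imply}\qquad(i,l)\in\cP.
\end{equation}
In this case $\fkn_\cP$ is a two-sided ideal of $\fkn_{[[n]]}$, so $U_\cP$ is normal in $U_n$. Conversely, if $U_\cP$ is normal, conjugating $1+e_{jk}$ by $1+e_{ij}$ and by $1+e_{kl}$ gives (\ref{normal}). We fix a poset $\cP\vartriangleleft[[n]]$ for the rest of the paper.

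An \emph{$\FF_q$-labeled set partition} is a strictly upper triangular matrix with at most one nonzero entry in each row and each column. Let $\sP_\cP$ be the set of those lying in $\fkn_\cP$.

\subsection{Superclasses and Supercharacters}

The \emph{superclasses} of $U_\cP$ are the sets $1+U_\cP XU_\cP$ with $X\in\fkn_\cP$. The group acts on both sides of the dual space $\fkn_\cP^*$ by $(g\mu h)(X)=\mu(g^{-1}Xh^{-1})$. Given a nontrivial character $\theta:\FF_q^+\to\CC^\times$, the \emph{supercharacter} indexed by $\mu\in\fkn_\cP^*$ is
\[
\chi^\mu(1+X)=\frac{|U_\cP\mu|}{|U_\cP\mu U_\cP|}\sum_{\nu\in U_\cP\mu U_\cP}\theta(\nu(X)).
\]
The functions $\theta\circ\nu$ are the distinct characters of the additive group $\fkn_\cP$, so they are orthonormal. Thus supercharacters correspond bijectively to two-sided orbits in $\fkn_\cP^*$, and
\begin{equation}\label{degnorm}
\chi^\mu(1)=|U_\cP\mu|,\qquad\langle\chi^\mu,\chi^\mu\rangle_{U_\cP}=\frac{|U_\cP\mu|^2}{|U_\cP\mu U_\cP|}.
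\end{equation}
We identify $\mu\in\fkn_\cP^*$ with the matrix in $\fkn_\cP$ whose entries are $\mu(e_{ij})$ for $(i,j)\in\cP$.

\subsection{A Common Setting for the Two Actions}\label{common}

We consider two cases at once. Each comes with sets $\cQ\subset\cT$ and a \emph{height} function on positions:
\[
\begin{array}{llll}
\text{class case:}&\cT=[[n]],&\cQ=\cP,&\hgt(i,j)=j-i;\\[2pt]
\text{character case:}&\cT=[[n]]^t,&\cQ=\cP^t,&\hgt(i,j)=i-j.
\end{array}
\]
In both, $\cT$ is the set of positions of positive height and $\hgt(i,k)=\hgt(i,j)+\hgt(j,k)$. Also $\fkn_\cQ$ is an ideal of the nilpotent algebra $\fkn_\cT$, so $H=1+\fkn_\cQ$ is a normal subgroup of $G=1+\fkn_\cT$.

Let $V=\fkn_\cP$, and let $\pi$ be the map that replaces the entries of a matrix outside $\cP$ by zero. For $M\in V$ and $a,b\in\FF_q1+\fkn_\cT$, define
\[
a\cdot M\cdot b=\pi(aMb).
\]
In the class case $\pi$ changes nothing, and this is the usual bimodule $\fkn_\cP$. In the character case it is the dual bimodule, because $\pi(aMb)$ is the matrix of the functional $X\mapsto M(a^tXb^t)$ on $\fkn_\cP$. (This standard description of the dual action also appears in \cite{GD}.) The left and two-sided $H$-orbits in $V$ are therefore the corresponding $U_\cP$-orbits, in $\fkn_\cP$ in the class case and in $\fkn_\cP^*$ in the character case.

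\section{Cells and Orbits}\label{cells}

We work in either of the two cases of Section \ref{common}. For $\lambda\in\sP_\cP$ and $S\in\{\cQ,\cT\}$, define
\begin{align*}
L_S&=\{(i,k)\in\cP:(i,j)\in S\text{ and }(j,k)\in\supp(\lambda)\text{ for some }j\},\\
R_S&=\{(i,k)\in\cP:(i,j)\in\supp(\lambda)\text{ and }(j,k)\in S\text{ for some }j\},\\
A_S&=L_S\cup R_S.
\end{align*}
These sets depend on $\lambda$, which will be clear from context. Note that $A_\cT$ consists of the positions in $\cP$ that share a row or column with a position in $\supp(\lambda)$ of smaller height. In particular it is disjoint from $\supp(\lambda)$.

\begin{lemma}\label{pivots}
Each $M\in V$ can be written in exactly one way as $M=\lambda+Z$ with $\lambda\in\sP_\cP$ and $\supp(Z)\subset A_\cT$.
\end{lemma}

\begin{proof}
In any such expression we have, for every $p\in\cP$,
\begin{equation}\label{rule}
\lambda_p=\begin{cases}0&\text{if $p$ shares a row or column with a position in $\supp(\lambda)$ of smaller height},\\ M_p&\text{otherwise.}\end{cases}
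\end{equation}
This is a recursion on height, so it has exactly one solution $\lambda \in V$. The solution lies in $\sP_\cP$, since distinct positions in one row or column have distinct heights, and $M-\lambda$ is supported in $A_\cT$.
\end{proof}

We call the positions in $\supp(\lambda)$ the \emph{pivots} of $M$. By the lemma, $V$ is the disjoint union of the \emph{cells}
\[
C(\lambda,X)=\lambda+X+\fkn_{A_\cQ},\qquad\text{where $\lambda\in\sP_\cP$ and $\supp(X)\subset A_\cT\setminus A_\cQ$.}
\]

Given $M=\lambda+Z$ as in the lemma, let $Z_\rL$ be the part of $Z$ supported on $L_\cQ\cup(L_\cT\setminus R_\cQ)$, and let $Z_\rR=Z-Z_\rL$. This choice ensures that, for both $S=\cT$ and $S=\cQ$,
\begin{equation}\label{split}
\supp(Z)\subset A_S\qquad\text{implies}\qquad\supp(Z_\rL)\subset L_S\quad\text{and}\quad\supp(Z_\rR)\subset R_S.
\end{equation}
Finally, put $\lambda^+=\sum_{(j,k)\in\supp(\lambda)}\lambda_{jk}^{-1}e_{kj}$ and define
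\[
\Phi(M)=M+\pi(Z_\rL\,\lambda^+Z_\rR).
\]

\begin{theorem}\label{main}
The map $\Phi:V\to V$ is a bijection that carries each cell onto a two-sided $H$-orbit. Each $Y\in\Phi(C(\lambda,X))$ satisfies $|H\cdot Y|=q^{|L_\cQ|}$ and $|H\cdot Y\cdot H|=q^{|A_\cQ|}$.
\end{theorem}

\begin{example}\label{ex1}
Take the class case with $\cP=[[4]]\setminus\{(1,2)\}$, and let $\lambda=be_{23}+ce_{14}$ with $b\ne0$. Then $L_\cT=\{(1,3)\}$, $L_\cQ=\varnothing$ and $R_\cT=R_\cQ=\{(2,4)\}$. The cell $C(\lambda,se_{13})$ has one free entry $w$, and
\[
\Phi\begin{pmatrix}0&0&s&c\\&0&b&w\\&&0&0\\&&&0\end{pmatrix}
=\begin{pmatrix}0&0&s&c+sw/b\\&0&b&w\\&&0&0\\&&&0\end{pmatrix}.
\]
As $w$ varies, the right side runs over an orbit, obtained by adding multiples of the third column to the fourth.
\end{example}

The proof needs only the following count.

\begin{lemma}\label{size}
If $Y=g\cdot\lambda\cdot h$ with $\lambda\in\sP_\cP$ and $g,h\in G$, then $|H\cdot Y|=q^{|L_\cQ|}$ and $|H\cdot Y\cdot H|=q^{|A_\cQ|}$.
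\end{lemma}

\begin{proof}
Since $H$ is normal in $G$, the bijection $M\mapsto g\cdot M\cdot h$ takes the orbits of $\lambda$ to those of $Y$. We may thus assume $Y=\lambda$. The product $e_{ij}\cdot\lambda$ is $\lambda_{jk}\pi(e_{ik})$ if $(j,k)\in\supp(\lambda)$, and is zero if row $j$ of $\lambda$ is zero. Hence $\fkn_\cQ\cdot\lambda=\fkn_{L_\cQ}$, which gives the first formula. Similarly $\lambda\cdot\fkn_\cQ=\fkn_{R_\cQ}$.

Let $H\times H$ act on $V$ by $M\mapsto u\cdot M\cdot v^{-1}$. A pair $(1+x,1+y)$ fixes $\lambda$ exactly when $(x,y)$ is in the kernel of the linear map $(x,y)\mapsto x\cdot\lambda-\lambda\cdot y$ on $\fkn_\cQ\times\fkn_\cQ$. So the orbit of $\lambda$ has the same size as the image of this map, which is $\fkn_{L_\cQ}+\fkn_{R_\cQ}=\fkn_{A_\cQ}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=\lambda+Z$ as in Lemma \ref{pivots}. A pivot is alone in its row and column, so (\ref{split}) shows that for $S\in\{\cQ,\cT\}$,
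\begin{equation}\label{factors}
\supp(Z)\subset A_S\qquad\text{implies}\qquad Z_\rL\lambda^+\in\fkn_S\quad\text{and}\quad\lambda^+Z_\rR\in\fkn_S.
\end{equation}
Indeed, the nonzero entries of these products are $(Z_\rL\lambda^+)_{ij}=(Z_\rL)_{ik}/\lambda_{jk}$ and $(\lambda^+Z_\rR)_{kl}=(Z_\rR)_{jl}/\lambda_{jk}$, where $(j,k)$ is a pivot.

\emph{Step 1: $\Phi$ is a bijection.} For $(i,l)\in\cP$ we have
\begin{equation}\label{entries}
\Phi(M)_{il}=M_{il}+\sum_{\substack{(j,k)\in\supp(\lambda)\\(i,j),(k,l)\in\cT}}\frac{(Z_\rL)_{ik}\,(Z_\rR)_{jl}}{\lambda_{jk}},
\end{equation}
since the other pivots contribute nothing by (\ref{factors}). The positions $(i,k)$, $(j,l)$ and $(j,k)$ in the sum all have smaller height than $(i,l)$. Whether a position lies in $L_\cT$, $L_\cQ$ or $R_\cQ$ depends only on the pivots of smaller height. Together with (\ref{rule}), this shows that the entries of $\lambda$, $Z_\rL$ and $Z_\rR$ up to any given height depend only on the entries of $M$ up to that height. The sum in (\ref{entries}) is therefore a function of the entries of $M$ of smaller height than $(i,l)$. So for each $Y\in V$, the equation $\Phi(M)=Y$ has exactly one solution, by recursion on height.

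\emph{Step 2: $\Phi$ maps each cell into an orbit.} By (\ref{factors}), the matrices $g=1+Z_\rL\lambda^+$ and $h=1+\lambda^+Z_\rR$ lie in $G$. Every nonzero column of $Z_\rL$ and every nonzero row of $Z_\rR$ contains a pivot, so $Z_\rL\lambda^+\lambda=Z_\rL$ and $\lambda\lambda^+Z_\rR=Z_\rR$. Hence $g\lambda h=\lambda+Z+Z_\rL\lambda^+Z_\rR$, that is,
\[
\Phi(M)=g\cdot\lambda\cdot h.
\]
Moving $M$ within its cell fixes $\lambda$ and adds to $Z$ a matrix supported in $A_\cQ$. As $g-1$ and $h-1$ are linear in $Z$, (\ref{factors}) shows that $g$ and $h$ change by elements of $\fkn_\cQ$. This is an ideal, so $g+\fkn_\cQ=Hg$ and $h+\fkn_\cQ=hH$. The image of the cell thus lies in $H\cdot\Phi(M)\cdot H$.

\emph{Step 3: counting.} The cell has $q^{|A_\cQ|}$ elements, and by Lemma \ref{size} so does this orbit. Since $\Phi$ is injective, it maps the cell onto the orbit. The size of the left orbit is also given by Lemma \ref{size}.
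\end{proof}

The cells partition $V$, so their images do too. Consequently \emph{the matrices $\Phi(\lambda+X)$, with $\lambda\in\sP_\cP$ and $\supp(X)\subset A_\cT\setminus A_\cQ$, represent each two-sided orbit exactly once.}

\begin{remark}
The proof also finds the label $(\lambda,X)$ of the orbit of a given $Y$: solve $\Phi(M)=Y$ using (\ref{entries}), then erase the entries of $M$ in $A_\cQ$. When $\cP=[[n]]$ we have $X=0$ and $\Phi(\lambda)=\lambda$, which recovers the classification of Andr\'e and Yan.
\end{remark}

\section{Superclasses of $U_\cP$}\label{classes}

In the class case, the sets of Section \ref{cells} are denoted in \cite{Mar} by
\[
\adj_\cP(\lambda)=A_\cQ,\qquad\aux_\cP(\lambda)=A_\cT\setminus A_\cQ,\qquad\aux^\rL_\cP(\lambda)=L_\cT\setminus L_\cQ.
\]
If $\supp(X)\subset\aux_\cP(\lambda)$, then $X$ vanishes on $L_\cQ\cup R_\cQ$. So $X_\rL$ is just the part of $X$ supported on $\aux_\cP^\rL(\lambda)$, and $X_\rR$ is the remainder. This is the splitting used in \cite{Mar} to define $\fkr_\lambda(X)\in\fkn_\cP$ by
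\[
\fkr_\lambda(X)_{il}=X_{il}+\sum_{\substack{i<j<k<l\\(j,k)\in\supp(\lambda)}}\frac{(X_\rL)_{ik}\,(X_\rR)_{jl}}{\lambda_{jk}}.
\]

\begin{theorem}[{\cite[Theorem 4.1]{Mar}}]\label{thmclass}
For $\lambda\in\sP_\cP$ and $X\in\fkn_\cP$ with $\supp(X)\subset\aux_\cP(\lambda)$, let $\mathcal K^{(\lambda,X)}$ be the superclass of $1+\lambda+\fkr_\lambda(X)$.
\begin{enumerate}
\item[(a)] The map $(\lambda,X)\mapsto\mathcal K^{(\lambda,X)}$ is a bijection from these pairs to the superclasses of $U_\cP$.
\item[(b)] We have $|\mathcal K^{(\lambda,X)}|=q^{|\adj_\cP(\lambda)|}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{entries}), $\lambda+\fkr_\lambda(X)=\Phi(\lambda+X)$. Both claims follow from Theorem \ref{main}.
\end{proof}

\section{Supercharacters of $U_\cP$}\label{characters}

We are in the character case from now on, and regard elements of $V$ as functionals. In the notation of \cite{Mar},
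\begin{align*}
\coadj^\rL_\cP(\lambda)=L_\cQ&=\{(j,k)\in\cP:(i,k)\in\supp(\lambda)\text{ and }(i,j)\in\cP\text{ for some }i\},\\
\coadj^\rR_\cP(\lambda)=R_\cQ&=\{(i,j)\in\cP:(i,k)\in\supp(\lambda)\text{ and }(j,k)\in\cP\text{ for some }k\},
\end{align*}
while $\coaux_\cP(\lambda)=A_\cT\setminus A_\cQ$ and $\coaux^\rL_\cP(\lambda)=L_\cT\setminus L_\cQ$. As before, if $\supp(\eta)\subset\coaux_\cP(\lambda)$, then $\eta_\rL$ is the part of $\eta$ supported on $\coaux^\rL_\cP(\lambda)$ and $\eta_\rR$ is the remainder. Marberg's functional $\fkr^*_\lambda(\eta)$ is given by
\[
\fkr^*_\lambda(\eta)_{jk}=\eta_{jk}+\sum_{\substack{i<j<k<l\\(i,l)\in\supp(\lambda)}}\frac{(\eta_\rL)_{jl}\,(\eta_\rR)_{ik}}{\lambda_{il}}\qquad\text{for }(j,k)\in\cP.
\]

\begin{theorem}[{\cite[Theorem 5.1]{Mar}}]\label{thmchar}
For $\lambda\in\sP_\cP$ and $\eta\in\fkn_\cP^*$ with $\supp(\eta)\subset\coaux_\cP(\lambda)$, let $\chi^{(\lambda,\eta)}$ be the supercharacter indexed by $\lambda+\fkr^*_\lambda(\eta)$.
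\begin{enumerate}
\item[(a)] The map $(\lambda,\eta)\mapsto\chi^{(\lambda,\eta)}$ is a bijection from these pairs to the supercharacters of $U_\cP$.
\item[(b)] We have
\[
\chi^{(\lambda,\eta)}(1)=q^{|\coadj^\rL_\cP(\lambda)|}=q^{|\coadj^\rR_\cP(\lambda)|},\qquad
\bigl\langle\chi^{(\lambda,\eta)},\chi^{(\lambda,\eta)}\bigr\rangle_{U_\cP}=q^{|\coadj^\rL_\cP(\lambda)\,\cap\,\coadj^\rR_\cP(\lambda)|}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{entries}), $\lambda+\fkr^*_\lambda(\eta)=\Phi(\lambda+\eta)$, so (a) follows from Theorem \ref{main}. The sets $L_\cQ$ and $R_\cQ$ have equal size, since each is in bijection with the triples $(i,j,k)$ such that $(i,k)\in\supp(\lambda)$ and $(i,j),(j,k)\in\cP$. By (\ref{degnorm}) and Theorem \ref{main}, the degree is $q^{|L_\cQ|}$ and the inner product is $q^{2|L_\cQ|-|A_\cQ|}=q^{|L_\cQ\cap R_\cQ|}$.
\end{proof}

\section{$\FF_q$-Labeled Posets}\label{posets}

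A \emph{cover} of a poset $\cS$ is a pair $(i,k)\in\cS$ for which no $j$ has $(i,j),(j,k)\in\cS$. The poset is the transitive closure of its set $\cS^\cov$ of covers. An \emph{$\FF_q$-labeling} of $\cS$ assigns an element of $\FF_q^\times$ to each cover. A labeled poset $\cS\subset\cP$ is therefore determined by its \emph{matrix of labels}, an element of $V$ with support $\cS^\cov$.

A set of positions is \emph{independent} if no two of its members share a row or column. The \emph{length} of $(i,j)$ is $j-i$, so increasing height now means decreasing length. For $T\subset[[n]]$, let $\ell_T$ list the lengths of the members of $T$ in weakly decreasing order, followed by zeros.

\begin{lemma}\label{greedy}
Among the independent subsets $T$ of $\supp(M)$, where $M\in V$, the set of pivots of $M$ is the only one for which $\ell_T$ is lexicographically largest.
\end{lemma}

\begin{proof}
Let $S$ be the set of pivots and let $T\ne S$ be an independent subset of $\supp(M)$. Let $d$ be the greatest length at which $S$ and $T$ have different members. A member of $T$ of length $d$ shares no row or column with the longer members of $T$, and these are exactly the longer pivots. By (\ref{rule}) it is itself a pivot. So the members of $T$ of length $d$ form a proper subset of those of $S$, and $\ell_T<\ell_S$.
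\end{proof}

In particular, each poset $\cS\subset\cP$ has a unique independent set $T\subset\cS^\cov$ maximizing $\ell_T$. This is its \emph{highest cover set} $\cS^\cov_{\mathrm h}$. Following \cite{Mar}, we call $\cS\subset\cP$ \emph{$\cP$-representative} if, for every $(i,k)\in\cS^\cov_{\mathrm h}$ and every $j$,
\begin{enumerate}
\item[(i)] $(i,j)\in\cS^\cov$ implies $(j,k)\notin\cP$, and
\item[(ii)] $(j,k)\in\cS^\cov$ implies $(i,j)\notin\cP$.
\end{enumerate}

Call $M=\lambda+Z\in V$, decomposed as in Lemma \ref{pivots}, \emph{reduced} if it vanishes on $A_\cQ$. By that lemma, $(\lambda,\eta)\mapsto\lambda+\eta$ is a bijection from the pairs in Theorem \ref{thmchar} to the reduced matrices.

\begin{lemma}\label{covers}
The support of a reduced matrix $M$ is the set of covers of a subposet of $\cP$.
\end{lemma}

\begin{proof}
The transitive closure of $\supp(M)$ is a subposet of $\cP$ whose covers all lie in $\supp(M)$. Suppose some $(i,k)\in\supp(M)$ is not a cover. Then there is a chain $i=j_0<\dots<j_r=k$ with $r\ge2$ whose steps lie in $\supp(M)$. By (\ref{rule}), there is a pivot $(i,k')$ with $k'\ge k$ or a pivot $(i',k)$ with $i'\le i$. In the first case, transitivity and (\ref{normal}) give $(j_1,k')\in\cP$, so $(i,j_1)\in R_\cQ$. In the second they give $(i',j_{r-1})\in\cP$, so $(j_{r-1},k)\in L_\cQ$. Either conclusion contradicts the assumption that $M$ is reduced.
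\end{proof}

Write $\cP^{(\lambda,\eta)}$ for the labeled poset whose matrix of labels is $\lambda+\eta$.

\begin{theorem}[{\cite[Theorem 6.1]{Mar}}]\label{thmposet}
The maps $\chi^{(\lambda,\eta)}\mapsto(\lambda,\eta)\mapsto\cP^{(\lambda,\eta)}$ are bijections from the supercharacters of $U_\cP$, to the pairs in Theorem \ref{thmchar}, to the $\cP$-representative $\FF_q$-labeled posets.
\end{theorem}

\begin{proof}
The first map is a bijection by Theorem \ref{thmchar}. Let $\cS\subset\cP$ be a labeled poset with matrix of labels $M$. By Lemma \ref{greedy}, $\cS^\cov_{\mathrm h}$ is the set of pivots of $M$. Conditions (i) and (ii) then say precisely that $M$ vanishes on $R_\cQ$ and on $L_\cQ$. Thus $\cS$ is $\cP$-representative if and only if $M$ is reduced. By Lemma \ref{covers}, every reduced matrix is the matrix of labels of such a poset.
\end{proof}

\begin{example}
Let $\cP=[[4]]\setminus\{(1,2)\}$ as in Example \ref{ex1}. The reduced matrices with a nonzero entry at $(1,4)$ are $ce_{14}+se_{24}+be_{23}$ with $c\ne0$. For these, $L_\cQ=\{(3,4)\}$ and $R_\cQ=\{(1,3)\}$, so they index $q^2(q-1)$ irreducible supercharacters of degree $q$. When $b$ and $s$ are nonzero, the corresponding poset has covers $(1,4)$, $(2,4)$ and $(2,3)$, and its highest cover set is $\{(1,4),(2,3)\}$.
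\end{example}

\end{document}
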